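\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\Score}{\mathit{Score}}
\newcommand{\Cp}{\mathit{Cap}}
\newcommand{\Spare}{\mathit{Spare}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\GD}{\texttt{GreedyDelete}}
\newcommand{\YB}{\texttt{YoungBounds}}
\newcommand{\EY}{\texttt{ExactYoung}}
\newcommand{\TR}{\texttt{Track}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\tO}{\widetilde O}
\newcommand{\bX}{\overline X}

\title{Frequency and Average-Time Guarantees for Finding\\ Young-Election Scores and Winners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
In 1977 Young proposed scoring each candidate by the size of the largest part of the electorate in which that candidate is a Condorcet winner. Recognizing the winners under this rule is $\Theta_2^p$-complete. Xia and Zheng conjectured that the Young score problem is nevertheless easy to decide, with high probability, when votes are uniformly random. We prove this for all numbers $m$ of candidates and $n$ of voters, by a polynomial-time algorithm that never vouches for a wrong answer. Once $n$ exceeds a constant times $\ln^3m$, a greedy algorithm almost always finds and certifies every exact score, and the Young ranking coincides with the maximin ranking. For a single candidate, the underlying score formula has a sharp threshold at $n=\frac{16}{3}\ln^3m/(\ln\ln m)^2$. For $n\ge\ln^{20}m$, all Young scores and winners can be computed in average polynomial time in Levin's sense.
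\end{abstract}

\section{Introduction}

Consider nine voters choosing among $a$, $b$, and $c$. Four rank them $a\succ b\succ c$, three rank them $b\succ c\succ a$, and two rank them $c\succ a\succ b$. Then $a$ beats $b$ six to three, $b$ beats $c$ seven to two, and $c$ beats $a$ five to four. So there is no \emph{Condorcet winner}, that is, nobody who beats every opponent by a strict majority. But if two voters of the second kind stay home, $a$ becomes one. Doing the same for $b$ takes four absences, and for $c$ it takes six.

Young~\cite{You77} built a voting system on this comparison. A candidate's \emph{Young score} is the largest number of voters among whom he or she is a Condorcet winner, and the highest score wins.\footnote{We use strict majorities, as do \cite{RSV03} and the conjecture of~\cite{XZ22}. A version that allows ties also appears in the literature, and ours is then called the strong Young rule.} The system is expensive to run. Rothe, Spakowski, and Vogel~\cite{RSV03} proved its winner problem complete for $\Theta_2^p$, the class of problems solvable by parallel access to NP. Caragiannis et al.~\cite{CCF12} proved that the score is NP-hard to approximate within any factor. Efficient algorithms are known for special electorates, such as single-peaked and two-crossing ones~\cite{ELP22,CW22}. What happens in an electorate with no structure at all?

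Xia and Zheng~\cite{XZ22} close their study of semi-random elections by conjecturing that, in the average-case setting of independent uniformly random votes, the problem \texttt{YoungScore} ``is easy to decide with high probability.''\footnote{The same sentence makes a separate conjecture about Kemeny elections, which we do not address.} We prove this conjecture. For random elections with $m$ candidates and $n$ voters we obtain the following, all by deterministic algorithms.

For \emph{all} $m$ and $n$, and any candidate and target score chosen in advance, a polynomial-time algorithm decides whether the candidate reaches the target. It may decline to commit itself, but the probability of this tends to zero as the election grows in either dimension. When $n$ is at least a constant times $\ln^3m$, much more holds: outside an event of probability $e^{-\Omega(n^{1/3})}$, a greedy algorithm certifies that every candidate's Young score is given by a simple formula in that candidate's worst pairwise result. We determine the number of voters at which this formula starts to hold for a given candidate, including the leading constant. Finally, for $n\ge\ln^{20}m$ we deal with the exceptional elections too, and get an exact algorithm that runs in average polynomial time in the sense of Levin~\cite{Lev86,BT06}.

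Our starting point is the idea of Homan and Hemaspaandra~\cite{HH09} for Dodgson elections, found independently by McCabe-Dansted, Pritchard, and Slinko~\cite{MPS08}. Pairwise deficits give an obvious bound on the number of changes a candidate needs. In a random election the deficits are about $\sqrt n$, while changes that waste nothing are available in about $n/m$ votes. So the obvious bound is attained, and an algorithm that attains it has thereby proved its answer optimal. Homan and Hemaspaandra call such an algorithm \emph{self-knowingly correct}. These two papers, and the extension to a semi-random model in~\cite{XZ22}, are the work closest to ours. Apart from the voting system, there are two main differences.

The first is the range of application. Their guarantees need more than quadratically many voters. So does the literal translation to Young elections, which deletes only voters who rank the candidate last. We delete voters who rank the candidate merely \emph{near} the bottom. Such deletions do some harm against some opponents, but we show that very few opponents are close enough to the strongest one for the harm to matter. This brings the requirement down to $\ln^3m$.

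The second is the kind of guarantee. As is stressed in~\cite{HH09}, frequent success does not by itself give average-case tractability. For that we must show that an election needing time $e^L$ has probability $e^{-\Omega(L)}$, for every $L$ up to $n$.

Several standard ideas enter the proofs. Backing a fast heuristic with slower and more reliable ones is familiar from Dyer and Frieze~\cite{DF89}. We add violated constraints as they are found, as in Clarkson's algorithms~\cite{Cla95}, and analyze this by a sample-compression argument~\cite{LW86}. Averaged constraints are Glover's surrogate constraints~\cite{Glo68}, and counting solutions by their reduced costs is used for random integer programs in~\cite{DDM21}. Lemma~\ref{l:isolate} is in the spirit of the isolation lemma~\cite{MVV87} and of the winner-gap analysis of Beier and V\"ocking~\cite{BV06}. It allows the feasible sets to depend monotonically on the random weights.

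\section{Young Elections}\label{s:def}

An election has a set $C$ of $m\ge2$ candidates and voters $1,\dots,n$, each with a strict linear order on $C$. Fix a candidate $c$. The members of $R=C\setminus\{c\}$ are its \emph{rivals}. Throughout, $M=m-1$ and $\ell=\ln m$.

Let $X_{d,i}$ be $1$ if voter $i$ prefers $c$ to the rival $d$, and $0$ otherwise. We call $(X_{d,i})_i$ the \emph{row} of $d$. For a set $K$ of voters and a nonempty set $Q$ of rivals, put
\[
X_d(K)=\sum_{i\in K}X_{d,i},\qquad
\bX_Q(K)=\frac1{|Q|}\sum_{d\in Q}X_d(K),\qquad
N_d=\sum_{i=1}^nX_{d,i},\qquad
r_i=\sum_{d\in R}X_{d,i}.
\]
Thus $r_i$ counts the rivals that voter $i$ places below $c$. We say that $c$ \emph{beats $d$ in $K$} if $X_d(K)>|K|/2$, and that $K$ is \emph{winning} if $c$ beats every rival in $K$. The Young score $\Score$ is the largest size of a winning set, or $0$ if there is none.

\medskip
\noindent\textbf{Decision Problem:} \texttt{YoungScore}\\
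\textbf{Instance:} An election, a candidate $c$, and a natural number $t$.\\
\textbf{Question:} Does $c$ have Young score at least $t$?

\medskip
\noindent\textbf{Decision Problem:} \texttt{YoungWinner}\\
\textbf{Instance:} An election and a candidate $c$.\\
\textbf{Question:} Is the Young score of $c$ at least that of every rival?
\medskip

The \emph{maximin score} of $c$ is $\mu=\min_dN_d$. A winning set has fewer than $2\mu$ members, so
\[
\Score\le\Cp,\qquad\text{where }\Cp=\max\{0,\min\{n,2\mu-1\}\}.
\]
At most one candidate has $\mu>n/2$. Hence the caps order the candidates exactly as the maximin scores do, ties included.

In our opening example the maximin scores are $4,3,2$, and the Young scores $7,5,3$ equal the caps. This need not happen. With the two votes $a\succ c\succ b$ and $b\succ c\succ a$, the cap of $c$ is $1$ and its score is $0$, since deleting a voter to help against one rival hurts against the other.

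To measure how much harm is affordable when $j$ voters are to be kept, define
\[
\Spare_j(d)=N_d-\lfloor j/2\rfloor-1.
\]
After a set $S$ of $n-j$ voters is deleted, $c$ beats $d$ if and only if
\begin{equation}\label{e:spare}
X_d(S)\le\Spare_j(d).
\end{equation}
The spares are nonnegative when $1\le j\le\Cp$, and $\Spare_{2\mu-1}(d)=N_d-\mu$.

\section{The \GD, \YB, and \EY{} Algorithms}

We use the following notion from~\cite{HH09}.

\begin{definition}
An algorithm that labels each of its answers ``definitely'' or ``maybe'' is \emph{self-knowingly correct} if, on every input, an answer labeled ``definitely'' is right.
\end{definition}

The algorithms appear in Figures~\ref{f:greedy}--\ref{f:exact}. The election and $c$ are implicit inputs. \GD{} looks for a winning set of size $j$. It collects the voters who rank $c$ low, and then strikes out those whose deletion would hurt against a rival with too small a spare. We say that \emph{the cap is certified} if $\Cp=0$ or \GD$(\Cp)$ succeeds.

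\begin{figure}[htbp]
\hrule\smallskip
\GD$(j)$, for $1\le j\le\Cp$
\begin{enumerate}\itemsep0pt
\item For $\rho=0,\dots,M$:
\begin{enumerate}\itemsep0pt
\item Let $B=\{i:r_i\le\rho\}$. Call $d$ \emph{obstructing} if $X_d(B)>\Spare_j(d)$.
\item Strike from $B$ every voter who prefers $c$ to some obstructing rival.
\item If at least $n-j$ voters remain, return ``success.''
\end{enumerate}
\item Return ``failure.''
\end{enumerate}
\hrule
\caption{The \GD{} algorithm}\label{f:greedy}
\end{figure}

\YB{} adds a step meant for elections with very few voters. It averages the constraints of many rivals into one inequality and examines the sets that satisfy it. The number $A$ is a sufficiently large absolute constant. To decide \texttt{YoungScore}, answer ``yes, definitely'' if $t\le\lo$, answer ``no, definitely'' if $t>\hi$, and otherwise answer ``no, maybe.''

\begin{figure}[htbp]
\hrule\smallskip
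\YB
\begin{enumerate}\itemsep0pt
\item If $2^n\le m^A$, test every set of voters and return $(\Score,\Score)$.
\item If the cap is certified, return $(\Cp,\Cp)$.
\item For $\rho=-1,\dots,M$, let $K=\{i:r_i>\rho\}$. If $K$ is winning, mark the size $|K|$ feasible. Otherwise let $Q$ be the set of rivals that $c$ does not beat in $K$, and for $j=1,\dots,n$:
\begin{enumerate}\itemsep0pt
\item List the sets $K'$ of size $j$ with $\bX_Q(K')>j/2$, giving up if there are more than $m^A$.
\item If the list was completed, mark $j$ feasible or infeasible according to whether the list contains a winning set.
\end{enumerate}
\item Return $(\lo,\hi)$, where $\lo$ is the largest size marked feasible and $\hi$ is the largest size not marked infeasible. Each is $0$ if there is no such size in $\{1,\dots,n\}$.
\end{enumerate}
\hrule
\caption{The \YB{} algorithm}\label{f:bounds}
\end{figure}

\EY{} never gives up. Its subroutine \TR$(j)$ treats a growing set $T$ of rivals exactly and the others only on average. For the given $j$, let
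\begin{align*}
\cF(T)&=\{K:|K|=j\text{ and }X_d(K)>j/2\text{ for all }d\in T\},\\
\cG(T)&=\{K\in\cF(T):\bX_{R\setminus T}(K)>j/2\}.
\end{align*}
Let $K(T)$ be the lexicographically first member of $\cG(T)$ that maximizes $\bX_{R\setminus T}$. For $T=R$, put $\cG(R)=\cF(R)$ and let $K(R)$ be its first member.

\begin{figure}[htbp]
\hrule\smallskip
\EY
\begin{enumerate}\itemsep0pt
\item For $j=\Cp,\Cp-1,\dots,1$: return $j$ if \GD$(j)$ succeeds or, failing that, if \TR$(j)$ finds a winning set.
\item Return $0$.
\end{enumerate}
\TR$(j)$
\begin{enumerate}\itemsep0pt
\item Sort the rivals by nondecreasing $N_d$, and set $T=\emptyset$.
\item In round $s=1,2,\dots$:
\begin{enumerate}\itemsep0pt
\item If $|\cG(T)|\le n^s$, test all its members, report whether one is winning, and stop.
\item If $K(T)$ is winning, report this and stop.
\item Let $d_s$ be the first rival that $c$ does not beat in $K(T)$. Add to $T$ both $d_s$ and the $s$th rival in the sorted order.
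\end{enumerate}
\end{enumerate}
\hrule
\caption{The \EY{} algorithm}\label{f:exact}
\end{figure}

\begin{theorem}\label{t:correct}
The following hold for every election.
\begin{enumerate}
\item If \GD$(j)$ succeeds, there is a winning set of size $j$. In particular, if the cap is certified then $\Score=\Cp$.
\item \GD{} and \YB{} run in polynomial time, and $\lo\le\Score\le\hi$.
\item \EY{} returns $\Score$. A call of \TR{} that stops in round $s$ takes time $n^{O(s)}m^{O(1)}$. Always $s\le m$, and $s=O(n/\ln n)$ for $n\ge2$.
\item If $T\subseteq T'$, then $\cG(T')\subseteq\cG(T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For item 1, let $S$ consist of any $n-j$ of the remaining voters. An obstructing rival has $X_d(S)=0$, and any other rival has $X_d(S)\le X_d(B)\le\Spare_j(d)$. So \eqref{e:spare} holds for all $d$.

For item 2, a winning set satisfies every average of the rivals' constraints, so all marks are correct. The lists can be produced with polynomial delay by backtracking. Indeed, a partial choice of voters extends to a listed set exactly when it does so using the undecided voters of largest weight $\bX_Q(\{i\})$.

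For item 3, every winning set of size $j$ lies in $\cG(T)$, so \TR{} reports correctly. Process the voters in order, recording the number kept, each $X_d(K)$ for $d\in T$, and $\sum_{d\notin T}X_d(K)$. There are at most $(n+1)^{|T|+1}(nm+1)$ records per step, and $|T|\le2(s-1)$ at the start of round $s$. Dynamic programming over these records counts $\cG(T)$, finds $K(T)$, and lists $\cG(T)$ when required, within the stated time. A round that does not stop adds the new rival $d_s$. No round continues once $T=R$ or $n^s\ge2^n$.

For item 4, when $T\ne R$, the number $\bX_{R\setminus T}(K)$ is a weighted average of the numbers $X_d(K)$ for $d\in T'\setminus T$ and, if $T'\ne R$, of $\bX_{R\setminus T'}(K)$. For $K\in\cG(T')$ all of these exceed $j/2$.
\end{proof}

\section{Analysis of the Success Frequency and Average Time of the Algorithms}

From now on the votes are independent and uniform. We generate them by letting each voter give each candidate an independent uniform utility in $[0,1]$. Write $u_i$ for the utility that voter $i$ gives $c$, and $u(K)=\sum_{i\in K}u_i$. Conditional on $u=(u_1,\dots,u_n)$, the $X_{d,i}$ are independent and $X_{d,i}$ has mean $u_i$. The algorithms never see the utilities.

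Here is why $\ell^3$ is the relevant scale. To attain the cap we must delete about $\sqrt{n\ell}$ voters. Those who like $c$ least have $u_i$ of order $\lambda=\sqrt{\ell/n}$, so deleting them costs about $n\lambda^2=\ell$ votes against each rival. The smallest of the numbers $N_d$ are spaced about $1/\lambda$ apart. If $\ell\lambda$ is small, which is to say if $n$ is large compared to $\ell^3$, only a few rivals obstruct.

\begin{theorem}\label{t:tech}
There are constants $A_0,\alpha,\gamma>0$ and a polynomial $P$ such that the following hold for each candidate $c$.
\begin{enumerate}
\item\label{i:many} If $n\ge A_0\ell^3$, then $e^{-\alpha n^{1/3}}\le1/m$, and the cap is certified with probability at least $1-e^{-\alpha n^{1/3}}/m$.
\item\label{i:avg} If $n\ge\ell^{20}$, then for every $z\ge1$ the running time of \EY{} exceeds $zP(m,n)$ with probability at most $z^{-\gamma}$.
\item\label{i:few} Let $m$ be sufficiently large. If $n\le\ell^{5/3}/(\ln\ell)^{2/3}$, then $\Pr(\lo\ne\hi)=O(1/\ell)$. If $n\le A_0\ell^3$, then $\Pr(\lo<t\le\hi)=O(\ln\ell/\sqrt\ell)$ uniformly in $t$.
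\item\label{i:sharp} Let $n^*=\frac{16}3\ell^3/(\ln\ell)^2$, fix $0<\delta<1$, and let $m\to\infty$. If $n\ge(1+\delta)n^*$, the cap is certified with probability $1-o(1)$. If $\ell^2\le n\le(1-\delta)n^*$, then $\Score<\Cp$ with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

We prove the items in order. They rely on Lemmas~\ref{l:slope} and~\ref{l:ties}, which concern only sums of independent bits and are stated and proved in Section~\ref{s:lemmas}. Implied constants are absolute, except for dependence on $\delta$ in Section~\ref{s:sharp}, and $\tO$ hides powers of $\ln n$. Besides the multiplicative Chernoff bounds we use the inequalities of Hoeffding and Bernstein (see~\cite{BLM13}). If $W$ is a sum of $N$ independent $[0,1]$-valued variables and has mean $\nu$, then each of the events $W\ge\nu+y$ and $W\le\nu-y$ has probability at most $e^{-2y^2/N}$, and
\begin{equation}\label{e:bern}
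\Pr\bigl(|W-\nu|>\sqrt{2\nu x}+x\bigr)\le2e^{-x}.
\end{equation}

\subsection{Many Voters}

\begin{lemma}\label{l:supply}
Let $n$ be large, $\ell\le L\le n^{6/7}$, and $k^*=\lfloor3\sqrt{nL}\rfloor$. With probability at least $1-3e^{-L}$ both of the following hold.
\begin{enumerate}
\item We have $n-k^*\le\Cp$, and \GD$(n-k^*)$ succeeds.
\item If $n-k^*\le j\le\Cp$ and \GD$(j)$ fails, then more than $\sqrt{n/L}/200$ rivals have $\Spare_j(d)<600L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon=12\sqrt{L/n}$, $\rho=\lfloor\varepsilon m\rfloor$, and $B=\{i:r_i\le\rho\}$. Since $r_i$ is uniform on $\{0,\dots,M\}$,
\[
\Pr(i\in B)=\frac{\rho+1}m\ge\varepsilon,\qquad
\Pr(i\in B,\ X_{d,i}=1)=\frac{\rho(\rho+1)}{2m(m-1)}\le2\varepsilon^2.
\]
Also, $N_d$ is binomial with parameters $n$ and $1/2$. So, except with probability $e^{-1.5\sqrt{nL}}+me^{-96L}+me^{-2L}\le3e^{-L}$, we have $|B|\ge6\sqrt{nL}$ and, for all $d$,
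\[
X_d(B)\le600L\quad\text{and}\quad N_d\ge n/2-\sqrt{nL}.
\]
An obstructing rival then has spare below $600L$ and strikes at most $600L$ voters. Failure requires more than $3\sqrt{nL}$ voters to be struck, which gives item 2. For $j=n-k^*$ every spare is at least $\sqrt{nL}/2-3/2\ge600L$. So $j\le\Cp$ and no rival obstructs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tech}.\ref{i:many}]
Let $L=4\alpha n^{1/3}$ with $\alpha$ small. Take $A_0\ge\alpha^{-3}$ large, so that $n$ is large and $L\ge4\ell$. Suppose the conclusions of Lemma~\ref{l:supply} hold and the cap is not certified. Then $\Cp=2\mu-1<n$, and the number of rivals with $N_d<\mu+600L$ exceeds
\[
\sqrt{n/L}/200=L/\bigl(200(4\alpha)^{3/2}\bigr)\ge L+2.
\]
Apply Lemma~\ref{l:ties} with $a=1$, $b=\lceil L\rceil+1$, $w=600L$, and $\Lambda=L$. (If $b>M$, the event is impossible.) The probability of so many such rivals is at most
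\[
me^{-L}+\bigl(O(\alpha^{3/2})\bigr)^{\lceil L\rceil}+e^{-\Omega(n)}.
\]
For small $\alpha$ the total failure probability is therefore $O(me^{-L})$. This is at most $e^{-L/4}/m$, because $m^2\le e^{L/2}$ and $L$ is large.
\end{proof}

\subsection{Average Time}

We need two more facts. The first says that a rival not yet tracked seldom behaves very differently from the average untracked rival. Fix $j$, a set $T$, and a rival $d\notin T$, and condition on all $r_i$ and on the rows of $T$. This determines $K(T)$ and the weights $\bX_{R\setminus T}(\{i\})$. By symmetry among the untracked rivals, the $X_{d,i}$ are then independent bits with these weights as their means.

\begin{lemma}\label{l:history}
For each $j$, $T$, and $d\notin T$, let $E(j,T,d)$ be an event determined by the $r_i$ and the rows of $T\cup\{d\}$. Suppose its probability is at most $p$ under every conditioning as above. Call round $s$ of \TR$(j)$ \emph{surprising} if it does not stop and $E(j,T,d_s)$ occurs for the set $T$ with which it starts. Then, for any $b$ specified rounds among the first $s$, the probability that all are surprising for some $j$ is at most $nm^{2s}p^b$.
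\end{lemma}

\begin{proof}
There are at most $nm^{2s}$ choices of $j$ and of the rivals added in the first $s$ rounds. Fix one such history, without conditioning on the algorithm following it. Expose the $r_i$ and then the rows in the order of the history. Each event is decided before the next round starts, so all $b$ occur with probability at most $p^b$.
\end{proof}

The second fact limits the number of nearly best sets. For fixed $j$, $T$, and $w>0$, let
\[
\cN(T)=\Bigl\{K\in\cF(T):u(K)\ge\max_{K'\in\cF(T)}u(K')-w\Bigr\}.
\]

\begin{lemma}\label{l:isolate}
For $n\ge2$ and every integer $1\le h\le n$, we have $\Pr(|\cN(T)|>n^h)\le(4e^2nw/h^2)^h$.
\end{lemma}

\begin{proof}
A family \emph{shatters} $I$ if every subset of $I$ is the intersection of $I$ with some member. By the Sauer--Shelah lemma~\cite{Sau72,She72}, a family of more than $\sum_{i<h}\binom ni$ sets of voters shatters some $I$ of size $h$. That sum is at most $n^h$.

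Fix $I$, and fix all utilities of all candidates except $(u_i)_{i\in I}$. Suppose $y$ and $y'$ are two values of this vector for which $\cN(T)$ shatters $I$. Write $\mathrm{opt}(y)$ and $\mathrm{opt}(y')$ for the corresponding maxima. Under $y$, choose $K\in\cN(T)$ with $K\cap I=\{i:y'_i>y_i\}$. Passing to $y'$ lowers $c$ in no vote of $K$, so $K$ still belongs to $\cF(T)$. Hence
\[
\mathrm{opt}(y')\ge\mathrm{opt}(y)-w+\sum_{i\in I}\max\{y'_i-y_i,0\}.
\]
Adding the symmetric inequality gives $\|y-y'\|_1\le2w$. All such vectors therefore lie in one $\ell_1$-ball of radius $2w$, whose volume is $(4w)^h/h!$. Sum over the $\binom nh\le(en/h)^h$ choices of $I$, and use $h!\ge(h/e)^h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tech}.\ref{i:avg}]
For bounded $n$ the running time is polynomial, so let $n$ be large. We have $\ell\le n^{0.05}$. Fix $L$ with $n^{1/3}\le L\le n$, and put $J=\lceil L/\ln n\rceil$. We claim that, except with probability $e^{-\Omega(L)}$, every call of \TR{} made by \EY{} stops within $7J+1$ rounds. By Theorem~\ref{t:correct} we may assume $M>7J$.

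\medskip\noindent\emph{Case 1: $L\le n^{6/7}$.}
Put $J'=\lceil\sqrt{n/L}/\ln^2n\rceil$, so that $J'\le J$ and $J'\le\sqrt{n/L}/200$. We assume four events.
\begin{enumerate}
\item[(a)] The conclusions of Lemma~\ref{l:supply} hold.
\item[(b)] For $q\in\{J',J\}$, every set $Q$ of $q$ rivals and every set $S$ of at most $k^*$ voters satisfy
\[
|\bX_Q(S)-u(S)|\le\sqrt{2u(S)z_q}+z_q,\qquad z_q=\frac{k^*\ln(n+1)+q\ell+L}{q}.
\]
\item[(c)] The $J$th and $2J$th smallest of the $N_d$ differ by more than $n^{0.47}$.
\item[(d)] For no $j$ are rounds $2J+1,\dots,3J$ all surprising. Here $E(j,T,d)$ says that $K(T)$ exists and its complement $S$ satisfies $\bX_{R\setminus T}(S)\le n^{0.87}$ and $X_d(S)>\bX_{R\setminus T}(S)+n^{0.47}/2$.
\end{enumerate}
Each fails with probability $e^{-\Omega(L)}$. For (b), condition on $u$, apply \eqref{e:bern} with $x=qz_q$, and sum over the at most $m^q(n+1)^{k^*}$ pairs $(Q,S)$. For (c), Lemma~\ref{l:ties} with $a=J$, $b=2J$, and $\Lambda=\ell+\ln n$ gives the bound $n^{-J}+(O(n^{-0.005}))^J+e^{-\Omega(n)}$. For (d), inequality \eqref{e:bern} gives $p\le2\exp(-n^{0.07}/32)$, and so Lemma~\ref{l:history} gives the bound $nm^{6J}p^J\le e^{-L}$.

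Suppose that a call \TR$(j)$ made by \EY{} passes round $3J$ without stopping. By (a), $n-j\le k^*$, and the first $J'$ rivals in the sorted order have spare below $600L$. Consider any round $s$ with $2J<s\le3J$. Its set $T$ contains the first $2J$ rivals and has at most $6J$ members. Let $S$ be the complement of $K(T)$, so that \eqref{e:spare} holds for all $d\in T$.

We have $z_{J'}=\tO(L)$. Applying (b) to the first $J'$ rivals gives $u(S)=O(L+z_{J'})=\tO(L)$. Next, $z_J=\tO(\sqrt{n/L})$, since $\ell\le n^{1/14}\le\sqrt{n/L}$. So for this $S$ the error in (b) with $q=J$ is at most some
\[
\Delta=\tO\bigl((nL)^{1/4}+\sqrt{n/L}\bigr)=\tO(n^{13/28})=o(n^{0.47}).
\]
Averaging (b) over the $J$-element subsets of $R\setminus T$ gives $\bX_{R\setminus T}(S)\le u(S)+\Delta\le n^{0.87}$. Let $b^*$ be the spare of the $J$th rival. Applying (b) to the first $J$ rivals gives $u(S)\le b^*+\Delta$. On the other hand, $d_s$ violates \eqref{e:spare} and is not among the first $2J$ rivals. By (c),
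\[
X_{d_s}(S)>b^*+n^{0.47}\ge\bX_{R\setminus T}(S)+n^{0.47}-2\Delta.
\]
Thus every such round is surprising, contrary to (d).

\medskip\noindent\emph{Case 2: $L>n^{6/7}$.}
Put $q=\lceil n^{2/3}\rceil\le J$. This time we assume three events.
\begin{enumerate}
\item[(a)] $|\bX_Q(K)-u(K)|\le q$ for every $K$ and every set $Q$ of at least $q$ rivals.
\item[(b)] For no $j$ are the first $q$ rounds all surprising. Now $E(j,T,d)$ says that $K(T)$ exists and $X_d(K(T))\le\bX_{R\setminus T}(K(T))-q$.
\item[(c)] With $w=3q$, we have $|\cN(T)|\le n^J$ for every $j$ and every $T$ with $|T|\le2q$.
\end{enumerate}
For (a) it suffices to treat $|Q|=q$, and Hoeffding's inequality bounds the failure probability by $2^{n+1}m^qe^{-2q^3/n}\le e^{-n}$. For (b), Lemma~\ref{l:history} gives $nm^{2q}e^{-2q^3/n}\le e^{-n}$. For (c), note that $nq/J^2=\tO(n^{-1/21})$ and $q\ell=o(L)$. So Lemma~\ref{l:isolate} gives $nm^{2q}(12e^2nq/J^2)^J=e^{-\Omega(L)}$.

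If \TR$(j)$ passes round $q$ without stopping, let $T$ be the set at the start of an unsurprising round among the first $q$. Since $c$ does not beat $d_s$ in $K(T)$, we have $\bX_{R\setminus T}(K(T))<j/2+q$. The same bound then holds for every member of $\cF(T)$. By (a), all members of $\cF(T)$ have $u(K)<j/2+2q$, and all members of $\cG(T)$ have $u(K)>j/2-q$. Hence $\cG(T)\subseteq\cN(T)$. By (c) and Theorem~\ref{t:correct}.4, the call stops by round $J$. This proves the claim.

\medskip
It follows that the running time is at most $e^{O(L)}(mn)^{O(1)}$ except with probability $e^{-\Omega(L)}$. The same statement holds for $0\le L<n^{1/3}$ by Theorem~\ref{t:tech}.\ref{i:many}, since \TR{} is not called when the cap is certified. It holds for $L>n$ by the worst-case bound in Theorem~\ref{t:correct}. Take $L$ to be a small constant times $\ln z$.
\end{proof}

\subsection{Few Voters}\label{s:few}

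Let $m$ be large and $n\le A_0\ell^3$. Because of the first step of \YB, we may assume that $\lambda=\sqrt{\ell/n}$ is below any prescribed absolute constant. None of the implied constants below depends on $A$.

Call $u$ \emph{typical} if the following hold.
\begin{enumerate}
\item[(T1)] For all $x\in[0,1]$, the number of $u_i\le x$ is within $\sqrt n\,\ell^{1/4}=o(\lambda n)$ of $xn$.
\item[(T2)] Every interval of length $\lambda^2$ contains at most $4\ell$ of the $u_i$.
\end{enumerate}
The Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Mas90} says that (T1) fails with probability at most $2e^{-2\sqrt\ell}$. Chernoff's bound on a grid of intervals shows that (T2) fails with probability at most $ne^{-\ell/3}$. By (T1), both $\sum u_i-n/2$ and $\sum u_i(1-u_i)-n/6$ are at most $\sqrt n\,\ell^{1/4}$ in absolute value.

Let $K_j$ consist of the $j$ voters with the largest $u_i$. Except with probability $m^{-\Omega(1)}$, the $u_i$ are more than $2m^{-1/3}$ apart and $|r_i/M-u_i|<m^{-1/3}$ for all $i$. Then the $r_i$ are distinct and ordered as the $u_i$ are. So \YB{} examines every $K_j$, and the complement of every $K_j$ with $j<n$ is one of the sets $B$ of \GD. We add this exceptional probability at the end and do not condition on it.

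Fix a typical $u$, and let
\[
p_j=\Pr(X_d(K_j)\le j/2\mid u),\qquad j_{\min}=n-\lceil10\lambda n\rceil.
\]
The set $K_j$ fails to be winning with conditional probability at most $Mp_j$. For $j\ge j_{\min}$, condition (T1) shows that the least utility in $K_j$ is at most $20\lambda$, that $u(K_j)\ge n/2-2\lambda n$, and that $X_d(K_j)$ has variance at least $n/10$. Thus Lemma~\ref{l:slope} applies to $X_d(K_j)$, and Hoeffding's inequality gives
\begin{equation}\label{e:safe}
p_j\le m^{-8}\qquad(j_{\min}\le j\le j_{\min}+\lambda n).
\end{equation}

\begin{lemma}\label{l:screen}
Fix a typical $u$ and $j\ge j_{\min}$ with $Mp_j\ge n^4$. Let $Q$ be the set of rivals that $c$ does not beat in $K_j$. Except with conditional probability $e^{-\Omega(n)}$, the set $Q$ is nonempty, and the sets $K$ with $\bX_Q(K)>|K|/2$ satisfy the following.
\begin{enumerate}
\item Each has $|K|\le j+A_1\ell^2/n$, where $A_1$ is an absolute constant.
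\item For every $g\ge0$, at most $\exp(g/\lambda^2+O(\ell))$ of them have $|K|\ge j-g$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Chernoff's bound we may assume $|Q|\ge n^4/2$. Given $Q$, its rows are independent, each conditioned on $X_d(K_j)\le j/2$. Entry $i$ has mean $u_i$ if $i\notin K_j$. If $i\in K_j$, its mean is at least $(1-O(\lambda))u_i$ by Lemma~\ref{l:slope}.4. By Hoeffding's inequality we may assume that each $w_i=\bX_Q(\{i\})$ is within $1/n\le\lambda^2$ of its mean.

Let $\tau\le20\lambda$ be the least utility in $K_j$. Put $v_i=w_i-\tau$ for $i\in K_j$, and $v_i=\tau-w_i$ otherwise. In both cases
\[
v_i\ge|u_i-\tau|/2-O(\lambda^2).
\]
Now $\bX_Q(K)=\bX_Q(K_j)+\tau(|K|-j)-\sum_{i\in K\triangle K_j}v_i$, and $\bX_Q(K_j)\le j/2$. So $\bX_Q(K)>|K|/2$ implies
\begin{equation}\label{e:cost}
\sum_{i\in K\triangle K_j}v_i<(1/2-\tau)(j-|K|).
\end{equation}
By (T2), only $O(\ell)$ of the $v_i$ are negative, and each is at least $-O(\lambda^2)$. This gives item 1. If $|K|\ge j-g$, the sum in \eqref{e:cost} is at most $g$. The number of such $K$ is therefore at most
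\[
e^{g/\lambda^2}\prod_i\bigl(1+e^{-v_i/\lambda^2}\bigr)
\le\exp\Bigl(g/\lambda^2+O(1)\sum_ie^{-|u_i-\tau|/(2\lambda^2)}\Bigr).
\]
The last sum is $O(\ell)$ by (T2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tech}.\ref{i:few}]
First suppose $n\le\ell^{5/3}/(\ln\ell)^{2/3}$, and fix a typical $u$. The distribution function of $N_d$ is at least $1/2$ at $\sum u_i+\sqrt n$. By Lemma~\ref{l:slope}.1, each unit step downward multiplies it by at least $e^{-O(\lambda)}$, as long as it is at least $e^{-\ell}$. Only $O(\sqrt n\,\ell^{1/4})$ steps are needed to reach $n/2$. Hence $p_n\ge e^{-O(\ell^{3/4})}\ge n^4/M$.

Let $j_1$ be the least $j\ge j_{\min}$ with $Mp_j\ge n^4$. Put $g=\lceil200\lambda^{-1}\ln n\rceil$ and $j_0=\max\{j_{\min},j_1-1-g\}$. We claim that $Mp_{j_0}\le1/n$. For $j_0=j_{\min}$ this follows from \eqref{e:safe}. Otherwise let $F$ be the distribution function of $X_d(K_{j_0})$. The $g$ voters of $K_{j_1-1}\setminus K_{j_0}$ have $u_i\le1/8$, so with probability at least $1/2$ at most $g/4$ of them prefer $c$ to $d$. Thus
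\[
F(j_0/2+g/4)\le2p_{j_1-1}<2n^4/M\le e^{-\ell/2}.
\]
By Lemma~\ref{l:slope}.2, $p_{j_0}\le(2n^4/M)e^{-(g/4-1)\lambda/6}\le1/(nM)$, as claimed.

So $K_{j_0}$ is winning except with probability $1/n$. Moreover $(g+1)/\lambda^2=O((n/\ell)^{3/2}\ln n)=O(\ell)$. By Lemma~\ref{l:screen}.2, if $A$ is large enough, the lists made from $K_{j_1}$ are completed for all sizes from $j_0$ to $n$. Then $\lo=\hi$. The total failure probability is $O(1/\ell)$.

\medskip
Now suppose $n>\ell^{5/3}/(\ln\ell)^{2/3}$, and fix $t$. The case $t>n$ is trivial, and \eqref{e:safe} handles $t\le j_{\min}$. So let $j_{\min}<t\le n$. If $u$ is typical and $Mp_t\le1/n$, then $\lo\ge t$ except with probability $1/n$.

Put $g'=\lfloor A_1\ell^2/n\rfloor+1$. In the present range, $g'\le\lambda n$ and $\lambda g'=O(\ln n)$. Suppose that $u$ is typical and $Mp_t\ge n^{A_2}$, for a large constant $A_2$. Then $t-g'\ge j_{\min}$ by \eqref{e:safe}. Stepping downward with Lemma~\ref{l:slope}.1 gives
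\[
p_{t-g'}\ge\Pr\bigl(X_d(K_t)\le(t-g')/2\mid u\bigr)\ge e^{-O(\lambda g')}n^{A_2}/M\ge n^4/M.
\]
By Lemma~\ref{l:screen}.1, except with probability $e^{-\Omega(n)}$, the lists made from $K_{t-g'}$ are empty for all sizes at least $t$. Then $\hi<t$.

It remains to bound the probability, over $u$, that
\begin{equation}\label{e:window}
1/n<Mp_t<n^{A_2}.
\end{equation}
Let $H=\{i:u_i\ge1/2\}$. Except with probability $e^{-\Omega(n)}$ we have $n/3\le|H|\le2n/3<t$. For $i\in H$ write $u_i=1/2+y_i+\beta_i/4$, with $0\le y_i<1/4$ and $\beta_i\in\{0,1\}$. Condition on $H$, the $y_i$, and the $u_i$ outside $H$. Then $\beta$ is uniform on $\{0,1\}^H$, and $K_t\supseteq H$ does not depend on $\beta$.

For $i\in H$, let $F_i$ be the distribution function of $X_d(K_t\setminus\{i\})$, and let $x=\lfloor t/2\rfloor$. Then
\[
p_t=F_i(x)(1-u_ih_i),\qquad\text{where }h_i=1-F_i(x-1)/F_i(x).
\]
Suppose $\beta_i=0$ and $Mp_t<n^{A_2}$. Then $F_i(x)\le4p_t\le e^{-\ell/2}$, so $h_i=\Omega(\lambda)$ by Lemma~\ref{l:slope}.2. Changing $\beta_i$ to $1$ multiplies $p_t$ by at most $1-h_i/4$. Consequently, a chain in $\{0,1\}^H$ whose members all satisfy \eqref{e:window} has $O(\lambda^{-1}\ln n)$ members. Erd\H{o}s~\cite{Erd45} proved that a subset of $\{0,1\}^H$ whose chains have at most $b$ members is no larger than the $b$ largest layers together. Such a subset has measure $O(b/\sqrt{|H|})$. So \eqref{e:window} has probability $O(\ln n/(\lambda\sqrt n))=O(\ln\ell/\sqrt\ell)$.
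\end{proof}

\subsection{The Threshold}\label{s:sharp}

\begin{proof}[Proof of Theorem~\ref{t:tech}.\ref{i:sharp}]
By item~\ref{i:many} we may assume $\ell^2\le n\le A_0\ell^3$. Fix a typical $u$, as in Section~\ref{s:few}, and put
\[
\varepsilon=2\sqrt{\frac{\ell}{3n}},\qquad
U=\frac{n\varepsilon^2}2=\frac{2\ell}3,\qquad
\kappa_0=\sqrt{\frac{12\ell}n},\qquad
\omega=\sqrt{\ln\ell}.
\]
The constant $16/3$ comes from the identity
\begin{equation}\label{e:const}
\kappa_0U=\sqrt{n^*/n}\,\ln\ell.
\end{equation}
Let $F$ be the distribution function of $N_d$, whose variance is $(1+o(1))n/6$. Let $x_0$ be the least integer with $MF(x_0)\ge1$. By Lemma~\ref{l:slope}.1, $MF(x_0)=1+o(1)$, and $-\ln F(x_0+y)\sim\ell$ for $|y|\le\ell\ln\ell$. So Lemma~\ref{l:slope}.3 gives $n-2x_0\sim\varepsilon n$ and
\begin{equation}\label{e:count}
MF(x_0+y)=\exp\bigl((1+o(1))\kappa_0y+o(1)\bigr)\qquad(|y|\le\ell\ln\ell).
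\end{equation}
The $N_d$ are conditionally independent, so $|\mu-x_0|\le\omega/\kappa_0$ with probability $1-o(1)$. In that event, attaining the cap means deleting $k=n-2\mu+1\sim\varepsilon n$ voters, with spares $N_d-\mu$. Let $\eta>0$ be small in terms of $\delta$.

Suppose $n\ge(1+\delta)n^*$, and let $B=\{i:u_i\le(1+\eta)\varepsilon\}$. By (T1), $|B|\sim(1+\eta)\varepsilon n$ and $u(B)\sim(1+\eta)^2U$. With probability $1-o(1)$ all rivals have $X_d(B)\le10\ell$. Every obstructing rival then satisfies
\begin{equation}\label{e:near}
N_d\le x_0+\omega/\kappa_0+10\ell.
\end{equation}
By \eqref{e:const} and \eqref{e:count}, the expected number of rivals satisfying \eqref{e:near} is $\ell^{O(1)}$. The event $X_d(B)>(1+\eta)^3U$ has probability $e^{-\Omega(\ell)}$. By Harris's inequality~\cite{Har60}, an increasing and a decreasing event of independent bits are nonpositively correlated. So with probability $1-o(1)$ no rival satisfies both this event and \eqref{e:near}.

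Every obstructing rival thus has $N_d\le x_0+\omega/\kappa_0+(1+\eta)^3U$. By \eqref{e:const} and \eqref{e:count}, the expected number of such rivals is at most $\ell^{(1+\eta)^3/\sqrt{1+\delta}+o(1)}\le\ell^{1-2\eta}$. With probability $1-o(1)$ there are at most $\ell^{1-\eta}$ of them, and they strike $O(\ell^{2-\eta})$ voters. Since $|B|-k\sim\eta\varepsilon n=\Omega(\ell^2/\ln\ell)$, \GD{} succeeds.

Suppose instead $n\le(1-\delta)n^*$, and let $Q=\{d:N_d\le x_0+(1-\eta)U\}$. By \eqref{e:const}, \eqref{e:count}, and Chernoff's bound, $|Q|\ge\ell^{1+\eta}$ with probability $1-o(1)$. Here $\omega/\kappa_0=o(U)$, so each member of $Q$ has spare at most $(1-\eta+o(1))U$.

Given $Q$, its rows are independent, and entry $i$ has mean at least $(1-o(1))u_i$ by Lemma~\ref{l:slope}.4. If $u_i\ge\varepsilon/\ln\ell$, then $|Q|u_i=\Omega(\ell^\eta)$. By Chernoff's bound, with probability $1-o(1)$ all such voters have $\bX_Q(\{i\})\ge(1-o(1))u_i$. By (T1), the $k$ smallest utilities sum to $(1+o(1))U$. So every set $S$ of $k$ voters satisfies
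\[
\bX_Q(S)\ge(1-o(1))\bigl(u(S)-k\varepsilon/\ln\ell\bigr)\ge(1-o(1))U.
\]
Some member of $Q$ therefore violates \eqref{e:spare}, and the cap is not attained.
\end{proof}

\subsection{The Supporting Lemmas and the Main Theorem}\label{s:lemmas}

We now supply the two deferred lemmas. They rest on the following classical facts.

\begin{theorem}[\cite{Dar64}]\label{t:darroch}
The probability mass function of a sum of independent bits is log-concave, and each of its modes is within $1$ of its mean.
\end{theorem}

\begin{lemma}\label{l:slope}
There is a constant $\alpha_0>0$ such that the following hold for large $n$. Let $Z$ be a sum of at most $n$ independent bits, with mean $\nu$, variance $\sigma^2$, and distribution function $F$. For integers $x$ with $F(x)>0$, let $\kappa(x)=\ln(F(x)/F(x-1))$. Then $\kappa$ is nonincreasing. In items 1, 3, and 4 assume $\sigma^2\ge n/10$.
\begin{enumerate}
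\item If $1\le\Lambda\le\alpha_0n$ and $F(x)\ge e^{-\Lambda}$, then $\kappa(x)=O(\sqrt{\Lambda/n})$.
\item If $\Lambda\ge2$ and $F(x)\le e^{-\Lambda}$, then $\kappa(x)\ge\frac14\sqrt{\Lambda/n}$.
\item If $F(x)=e^{-\Lambda}$, where $\Lambda\to\infty$ and $\Lambda=o(n)$, then $\nu-x\sim\sigma\sqrt{2\Lambda}$ and $\kappa(x)\sim\sqrt{2\Lambda}/\sigma$.
\item Under the hypotheses of item 1, a summand of mean $p$ has conditional mean at least $(1-O(\sqrt{\Lambda/n}))p$ given $Z\le x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partial sums of a log-concave sequence are log-concave, so $\kappa$ is nonincreasing. Let $f$ be the mass function and $\theta(z)=\ln(f(z)/f(z-1))$, which is also nonincreasing. We first derive estimates that need only $\sigma^2\ge n/20$.

Reweighting $f(z)$ by $e^{-\theta z}$ gives another sum of independent bits. The variance of each bit changes by a factor between $e^{-|\theta|}$ and $e^{|\theta|}$. The derivative of the new mean $\nu(\theta)$ is minus the new variance. Suppose $|\nu-z|\le\sigma^2/10$. Both ends of the support are at least $\sigma^2$ from $\nu$, so $\theta=\theta(z)$ is finite. Reweighting by this value makes $z$ a mode, and hence $|\nu(\theta)-z|\le1$. It follows that $\sigma^2(1-e^{-|\theta|})\le|\nu-z|+1$. So $|\theta|\le1$ and $\nu-\nu(\theta)=\sigma^2(\theta+O(\theta^2))$. Therefore
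\begin{equation}\label{e:theta}
\theta(z)=y+O(y^2+1/n),\qquad y=(\nu-z)/\sigma^2.
\end{equation}
Suppose $\sqrt n\le\nu-x\le\sqrt{\alpha_0}\,n$, and put $D=\lceil(\nu-x)^{1/2}n^{1/4}\rceil$. Monotonicity of $\theta$ gives
\[
\sum_{i=0}^De^{-i\theta(x-D)}\le\frac{F(x)}{f(x)}=\frac1{1-e^{-\kappa(x)}}\le\sum_{i\ge0}e^{-i\theta(x)}.
\]
Since $n/(\nu-x)\le D\le\nu-x+1$, the left side is $\Omega(n/(\nu-x))$ by \eqref{e:theta}. Taking $\alpha_0$ small and using monotonicity of $\kappa$, we get
\begin{equation}\label{e:kup}
\kappa(x)=O\bigl(\max\{\nu-x,\sqrt n\}/n\bigr)\qquad(x\ge\nu-\sqrt{\alpha_0}\,n).
\end{equation}
If $(\nu-x)/\sqrt n\to\infty$ and $\nu-x=o(n)$, then $D=o(\nu-x)$ and $D\theta(x)\to\infty$. Both sums are then asymptotic to $\sigma^2/(\nu-x)$, so
\begin{equation}\label{e:kasy}
\kappa(x)\sim(\nu-x)/\sigma^2.
\end{equation}

By Hoeffding's inequality, $F(x)\ge e^{-\Lambda}$ implies $\nu-x\le\sqrt{n\Lambda/2}$. With \eqref{e:kup} this proves item 1.

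For item 2 we may increase $\Lambda$ until $F(x)=e^{-\Lambda}$. Let $x'=\lfloor\nu+\sqrt n\rfloor$, so that $F(x')\ge1/2$ and
\[
\Lambda-\ln2\le\sum_{x<z\le x'}\kappa(z)\le\Lambda.
\]
The sum has at most $2\sqrt{n\Lambda}$ terms, each at most $\kappa(x)$. This proves item 2. In item 3, the same sum and \eqref{e:kup} show that $(\nu-x)/\sqrt n\to\infty$. By \eqref{e:kup} and \eqref{e:kasy}, the sum is then asymptotic to $(\nu-x)^2/(2\sigma^2)$. Both assertions follow.

For item 4, let $G$ be the distribution function of the sum of the other bits, whose variance is at least $n/20$. Then $G(x)\ge F(x)\ge e^{-\Lambda}$. The conditional mean is $pG(x-1)/F(x)\ge pG(x-1)/G(x)$, and the proof of item 1 applies to $G$.
\end{proof}

\begin{lemma}\label{l:ties}
Let $N_{(1)}\le\dots\le N_{(M)}$ be the numbers $N_d$ in sorted order. For large $n$, $1\le a<b\le M$, $w\ge0$, and $1\le\Lambda\le\alpha_0n$,
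\[
\Pr\bigl(N_{(b)}\le N_{(a)}+w\bigr)\le(me^{-\Lambda})^a+\binom{b-1}{a-1}\Bigl(O\bigl((w+1)\sqrt{\Lambda/n}\bigr)\Bigr)^{b-a}+e^{-\Omega(n)}.
\]
\end{lemma}

\begin{proof}
Except with probability $e^{-\Omega(n)}$ we have $\sum u_i(1-u_i)\ge n/10$. Fix such a $u$. The $N_d$ are now independent with a common distribution function $F$. Represent them as $N_d=\min\{x:F(x)\ge V_d\}$, with the $V_d$ independent and uniform on $[0,1]$.

The probability that $V_{(a)}<e^{-\Lambda}$ is at most $(me^{-\Lambda})^a$. Otherwise $F(N_{(a)})\ge e^{-\Lambda}$. If also $N_{(b)}\le N_{(a)}+w$, then Lemma~\ref{l:slope}.1 gives
\[
\frac{V_{(a)}}{V_{(b)}}\ge\frac{F(N_{(a)}-1)}{F(N_{(a)}+w)}\ge1-\xi
\]
for a fixed number $\xi=O((w+1)\sqrt{\Lambda/n})$. Given $V_{(b)}$, the $b-1$ smaller values are independent and uniform on $[0,V_{(b)}]$. The displayed inequality requires $b-a$ of them to lie in the top $\xi$ fraction of that interval. This has probability at most $\binom{b-1}{a-1}\xi^{b-a}$.
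\end{proof}

We can now collect the results announced in the introduction.

\begin{theorem}\label{t:main}
Draw an election uniformly at random from those with $m\ge2$ candidates and $n\ge1$ voters.
\begin{enumerate}
\item \texttt{YoungScore} has a deterministic, polynomial-time, self-knowingly correct algorithm that, for all $m$, $n$, $c$, and $t$, says ``maybe'' with probability $O((\ln(mn))^{-1/3})$.
\item If $n\ge A_0\ln^3m$, then with probability at least $1-e^{-\alpha n^{1/3}}\ge1-1/m$, \GD{} certifies in polynomial time that every candidate's Young score equals its cap. In that event all Young winners are found, and the Young and maximin rankings coincide.
\item If $n\ge\ln^{20}m$, then all Young scores, and hence the answer to \texttt{YoungWinner}, are computable in average polynomial time. That is, a deterministic algorithm that is always correct has, for some constant $\gamma'>0$, a running time whose $\gamma'$th power has polynomially bounded expectation.
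\item For a given candidate and $n\ge\ln^2m$, the identity $\Score=\Cp$ has a sharp threshold at $n=\frac{16}3\ln^3m/(\ln\ln m)^2$ as $m\to\infty$. Its certification by \GD{} has the same threshold.
\end{enumerate}
\end{theorem}

\begin{proof}
Correctness and the worst-case polynomial time bounds come from Theorem~\ref{t:correct}. For item 1, use Theorem~\ref{t:tech}.\ref{i:few} when $n\le A_0\ell^3$, in which case $\ln(mn)=O(\ell)$. Otherwise use Theorem~\ref{t:tech}.\ref{i:many} and $\ln(mn)=O(n^{1/3})$. Item 2 follows from Theorem~\ref{t:tech}.\ref{i:many} by a union bound over the candidates. For item 3, run \EY{} on every candidate and let $\gamma'=\min\{\gamma/2,1\}$. Integrate the tail bound of Theorem~\ref{t:tech}.\ref{i:avg}, and use the subadditivity of $x\mapsto x^{\gamma'}$. Item 4 is Theorem~\ref{t:tech}.\ref{i:sharp}.
\end{proof}

\section{Conclusion and Open Directions}

The Young score problem is easy with high probability on random elections of every shape, as Xia and Zheng conjectured. Polylogarithmically many voters already make the Young ranking agree with the maximin ranking, and make the $\Theta_2^p$-complete winner problem polynomial on average.

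Our guarantees are weaker when $n$ lies between the orders $\ln m$ and $\ln^3m$. There the failure probability tends to zero, but we have not brought it down to the value $1/m$ that~\cite{XZ22} uses in defining its semi-random problems, and we do not find the winners. Between roughly $\ln^{5/3}m$ voters and the threshold $n^*$, we only compare a score with a target chosen in advance. Can exact scores be found in polynomial time in that range as well? Exhaustive search there takes time $m^{O(\ln^2m)}$.

We made no attempt to optimize the exponent $20$, and it would be interesting to lower it to $3$. It would also be interesting to know whether, for polylogarithmically many voters, the running time itself can have polynomial expectation.

\end{document}
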